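\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\F}{\mathbb{F}}

\title{Dividing Items Fairly under Hereditary Constraints}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider allocations of $m$ indivisible goods in which every bundle must be feasible and no leftover good can be added to any bundle. Igarashi, Manurangsi, and Yoneda~\cite{IMY25} proved that, when feasibility means independence in a graph, such a maximal allocation can be chosen EF1 for two agents with monotone valuations, but not for three. We strengthen both sides. For two agents, a maximal EF1 allocation exists under \emph{every} downward-closed constraint. For every $n\ge3$ and every $k$, there is a conflict graph on which no maximal allocation among $n$ agents is envy-free up to $k$ goods, even within a prescribed multiplicative factor. Under general constraints this holds with $k=\Omega(m)$ for fixed $n$, which is the largest possible order. We also show that the deterministic query complexity of the two-agent problem under general constraints is $2^{\Theta(m)}$, while polynomial time suffices for additive valuations, for matroids, and for even-hole-free graphs. The results carry over to chores.
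\end{abstract}

\section{Introduction}

How much fairness survives when only some bundles are allowed? Without constraints, agents with monotone valuations can always share all goods so that the result is \emph{envy-free up to one good} (EF1)~\cite{Budish11,LMMS04}. With constraints, it may be impossible to hand out everything. Fairness alone is then a vacuous goal, since the empty allocation is envy-free. Kumar et al.~\cite{KEG24} proposed to require \emph{maximality} as well: a good may be left over only if no agent can take it.

This requirement has been studied for conflict graphs, where a bundle is feasible if it is an independent set. Igarashi, Manurangsi, and Yoneda~\cite{IMY25} proved that two agents with monotone valuations have a maximal EF1 allocation on every graph. They found one in pseudo-polynomial time, and in polynomial time for additive valuations, bipartite graphs, and interval graphs. They also gave counterexamples for three or more agents. The recent merged version of the two papers~\cite{EGI26} has the same guarantees for monotone valuations on general graphs, and shows that monotonicity cannot be dropped.

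Neither side of this picture is final. Many constraints, such as budgets, capacities, and conflicts among three or more goods, are not described by a graph. Moreover, the counterexamples of~\cite{IMY25} fail only narrowly. Each has a maximal allocation with at most two goods per bundle, so they leave room for a general theorem with ``one good'' replaced by ``two goods''.

\paragraph{Our contributions.}
We allow any \emph{hereditary} constraint, that is, any constraint under which subsets of feasible bundles are feasible.

\begin{enumerate}
\item \textbf{Two Agents}: A maximal EF1 allocation exists for monotone valuations under every hereditary constraint (Theorem~\ref{thm:exist}). It can be found in pseudo-polynomial time, and in polynomial time for additive valuations (Theorem~\ref{thm:alg}). For arbitrary monotone valuations, we give a polynomial-time algorithm for matroids and for even-hole-free graphs, a class containing all chordal and all interval graphs (Theorem~\ref{thm:exchange}). For general hereditary constraints, every deterministic algorithm needs $2^{\Omega(m)}$ queries (Theorem~\ref{thm:lower}).

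\item \textbf{Three or More Agents}: No relaxation of EF1 by a constant number of goods and a constant factor can be guaranteed. For all $n\ge3$, $k\ge1$, and $\alpha\in(0,1]$, there are a conflict graph and identical monotone valuations with no maximal $\alpha$-EF$k$ allocation (Theorem~\ref{thm:three}). For fixed $n$, we reach $k=\Omega(\log m/\log\log m)$ on graphs and $k=\Omega(m)$ under hereditary constraints. Thus, under hereditary constraints, the worst-case number of goods that must be disregarded is $1$ for two agents and $\Theta(m)$ for any larger fixed number. For $\alpha=1$, the valuations can be taken submodular.

\item \textbf{Chore Allocation}: The same statements hold for chores.
\end{enumerate}

Our lower bound concerns general constraints. It does not settle the question of~\cite{IMY25} whether polynomial time suffices on all graphs.

\paragraph{Related work.}
Fair division with conflict graphs goes back to Chiarelli et al.~\cite{CKM23} and Hummel and Hetland~\cite{HH22}. Recent work concentrates on complete allocations when the number of agents is large relative to the degrees~\cite{BV26,Haviv26,MS26}. Complete EF1 allocations under matroid constraints are studied in~\cite{BB18,DFS23}. Maximality is weaker than completeness, and our results do not resolve the open problems of that line of work. With Pareto-optimality in place of maximality and additive valuations, $\frac12$-EF1 is attainable for matroids~\cite{CES24,WCN24} and $\frac14$-EF1 for hereditary constraints~\cite{WCN24}. Without constraints, two agents can reach EF1 with $O(\log m)$ value queries~\cite{OPS21}, whereas the stronger notion EFX needs exponentially many~\cite{PR20}.

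\section{Preliminaries}

We write $[s]=\{1,\dots,s\}$, and $S+g$ and $S-g$ for $S\cup\{g\}$ and $S\setminus\{g\}$.

\paragraph{Problem instance.}
There are $n$ agents and a set $M$ of $m$ goods. A \emph{hereditary constraint} is a nonempty family $\cI\subseteq2^M$ closed under taking subsets. It is common to all agents, and its members are called \emph{feasible}. A \emph{conflict graph} on $M$ defines the constraint consisting of its independent sets.

\paragraph{Valuation function.}
Agent $i$ has a valuation $v_i:2^M\to\mathbb{R}_{\ge0}$ with $v_i(\emptyset)=0$. It is \emph{monotone}: $S\subseteq T$ implies $v_i(S)\le v_i(T)$. It is \emph{additive} if $v_i(S)=\sum_{g\in S}v_i(\{g\})$, and \emph{submodular} if $v_i(S+g)-v_i(S)\ge v_i(T+g)-v_i(T)$ whenever $S\subseteq T$ and $g\notin T$. Identical valuations are denoted by $v$. Algorithms use \emph{value queries}, which return $v_i(S)$, and \emph{feasibility queries}, which tell whether $S\in\cI$.

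\paragraph{Allocation.}
An \emph{allocation} is a tuple $(A_1,\dots,A_n)$ of pairwise disjoint feasible sets.

\paragraph{Fairness and efficiency notions.}
An allocation is \emph{$\alpha$-EF$k$} if for all agents $i,j$ there is $D\subseteq A_j$ with $|D|\le k$ and $v_i(A_i)\ge\alpha\, v_i(A_j\setminus D)$. We omit $\alpha$ when it equals $1$. An allocation is \emph{maximal} if $A_i+g\notin\cI$ for every agent $i$ and every unallocated good $g$. By heredity, every maximal allocation has the following property:
\begin{equation}\label{eq:full}
\text{if } A_i\subseteq F\in\cI, \text{ then every good of } F \text{ is allocated.}
\end{equation}

\section{Two Agents}

\subsection{Cut-and-Choose Protocol}

As in~\cite{IMY25}, it suffices to treat identical valuations. Take an allocation that is maximal and EF1 when both agents have valuation $v_1$, and let agent $2$ pick the bundle she prefers. Agent $2$ has no envy, and agent $1$ satisfies EF1 with either bundle. Maximality is unaffected because the constraint is common. For the rest of this section both agents have valuation $v$, and we write allocations as $(A,B)$.

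\subsection{Useful Definitions and Lemmata}

The next definition and lemma are due to Igarashi et al.~\cite{IMY25}, who build on Kumar et al.~\cite{KEG24}. We include a proof to show that no graph is involved.

\begin{definition}
A sequence of allocations $(A_0,B_0),\dots,(A_\ell,B_\ell)$ is a \emph{chain} if $|A_{i-1}\setminus A_i|\le1$ and $|B_i\setminus B_{i-1}|\le1$ for all $i\in[\ell]$. It is \emph{gapless} if also $v(A_0)\ge v(B_0)$ and $v(A_\ell)\le v(B_\ell)$.
\end{definition}

\begin{lemma}[\cite{IMY25}]\label{lem:cross}
Every gapless chain contains an EF1 allocation.
\end{lemma}

\begin{proof}
Let $i$ be the first index with $v(A_i)\le v(B_i)$. If $i=0$, the two values are equal and we are done. Otherwise $v(A_{i-1})>v(B_{i-1})$. Suppose that $(A_{i-1},B_{i-1})$ is not EF1. The set $A_{i-1}\cap A_i$ misses at most one good of $A_{i-1}$, so
\[
v(A_i)\ge v(A_{i-1}\cap A_i)>v(B_{i-1})\ge v(B_{i-1}\cap B_i).
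\]
The last set misses at most one good of $B_i$. Hence $(A_i,B_i)$ is EF1.
\end{proof}

\subsection{Proof of Existence}

\begin{theorem}\label{thm:exist}
For two agents with monotone valuations and any hereditary constraint, there is a maximal EF1 allocation.
\end{theorem}

The chain of~\cite{IMY25} passes a maximal independent set $S$ from agent $1$ to agent $2$, one good at a time, and fills up the two bundles independently of each other. This works on a graph because every good outside $S$ has a neighbor in $S$, so at most one agent can take it at any moment. It fails already for a bound on the bundle size. Our remedy is to fix the entire sequence of agent $2$ first, going backward in time, and to let agent $1$ choose from the remaining goods, going forward.

Given $S=\{s_1,\dots,s_\ell\}\in\cI$, put $S_i=\{s_1,\dots,s_i\}$ and $Y_{\ell+1}=X_{-1}=\emptyset$. The procedure $\textsc{Chain}(S)$ is as follows.
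\begin{enumerate}
\item For $i=\ell,\dots,0$, extend $Y_{i+1}$ to an inclusion-maximal set $Y_i\subseteq M\setminus S$ such that $B_i:=S_i\cup Y_i$ is feasible.
\item For $i=0,\dots,\ell$, extend $X_{i-1}$ to an inclusion-maximal set $X_i\subseteq M\setminus(S\cup Y_i)$ such that $A_i:=(S\setminus S_i)\cup X_i$ is feasible.
\end{enumerate}

\begin{lemma}\label{lem:chain}
For every $S\in\cI$, the procedure uses $O(m^2)$ feasibility queries and produces a chain of maximal allocations with $S\subseteq A_0$ and $S\subseteq B_\ell$.
\end{lemma}

\begin{proof}
We first check that each extension starts from an admissible set. In step~1, $S_i\cup Y_{i+1}$ is a subset of $B_{i+1}$, or of $S$ when $i=\ell$. In step~2, $(S\setminus S_i)\cup X_{i-1}$ is a subset of $A_{i-1}$, or of $S$ when $i=0$. Also, for $i\ge1$, the set $X_{i-1}$ avoids $Y_i$ because $Y_i\subseteq Y_{i-1}$. By heredity, each extension takes one greedy pass over the goods.

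The bundles $A_i$ and $B_i$ are disjoint and feasible, and together they contain $S$. An unallocated good therefore lies outside $S\cup X_i\cup Y_i$. It cannot be added to $B_i$ by the maximality of $Y_i$, nor to $A_i$ by the maximality of $X_i$. Finally, $X_i$ grows and $Y_i$ shrinks with $i$, so $A_{i-1}\setminus A_i=B_i\setminus B_{i-1}=\{s_i\}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:exist}]
Let $S$ be a feasible set of maximum value. Then $v(A_0)\ge v(S)\ge v(B_0)$ and $v(B_\ell)\ge v(S)\ge v(A_\ell)$. Thus $\textsc{Chain}(S)$ is gapless, and Lemma~\ref{lem:cross} applies.
\end{proof}

\subsection{Algorithms}

The improvement loop of~\cite{IMY25} also works with the new chain.

\begin{theorem}\label{thm:alg}
Under any hereditary constraint, a maximal EF1 allocation for two agents can be found with $O(Lm^2)$ queries if $v$ takes at most $L$ values on feasible sets, and with $O(m^3\log m)$ queries if $v$ is additive. The running time is polynomial in $m$ and the number of queries.
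\end{theorem}

\begin{proof}
Start with a most valuable feasible set $S$ of size at most one. In each round, compute $\textsc{Chain}(S)$ and test its allocations for EF1, using $O(m^2)$ queries. If none passes, the chain is not gapless. So $v(B_0)>v(A_0)\ge v(S)$ or $v(A_\ell)>v(B_\ell)\ge v(S)$. Let $T$ be $B_0$ in the first case and $A_\ell$ otherwise. Since the allocation containing $T$ is not EF1, we have $v(T-g)>v(S)$ for all $g\in T$. Replace $S$ by $T$ and repeat.

The value of $S$ increases in every round, so there are at most $L$ rounds. If $v$ is additive, removing a best good of $T$ gives $v(S)<(1-1/m)v(T)$. No feasible set is worth more than $m$ times the initial set, so there are $O(m\log m)$ rounds.
\end{proof}

For two broad classes of constraints, the dependence on $L$ can be removed. A graph is \emph{even-hole-free} if it has no induced cycle of even length. The proof of the next theorem is in Appendix~\ref{app:exchange}.

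\begin{theorem}\label{thm:exchange}
Let $\cI$ be a matroid, or the family of independent sets of an even-hole-free graph. For two agents with monotone valuations, a maximal EF1 allocation can be found in polynomial time, with $O(m^4)$ feasibility queries and $O(m^2)$ value queries.
\end{theorem}

\subsection{Query Lower Bound}

Theorem~\ref{thm:alg} never uses more than $O(2^mm^2)$ queries. In general, the exponential is unavoidable.

\begin{theorem}\label{thm:lower}
Every deterministic algorithm that finds a maximal EF1 allocation for two agents under all hereditary constraints makes $2^{\Omega(m)}$ queries in the worst case. This holds even for identical monotone valuations with values in $\{0,1,\dots,2^m\}$.
\end{theorem}

The adversary reveals feasible sets one after another, each more valuable than the previous ones. Each new set has a large core that barely meets the earlier sets. This prevents EF1 unless both bundles lie in the same set, and then the smaller bundle can still be extended.

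\begin{proof}
Let $d=\lfloor m/2^{25}\rfloor$, and assume $d\ge6$. Put
\[
y=4d+2,\qquad r=4d+4,\qquad K=r+y\le9d,\qquad C=m/d\ge2^{25}.
\]
We defeat any algorithm that makes at most $2^d$ queries.

\paragraph{The adversary.}
The adversary keeps a list of distinct sets $F_1,F_2,\dots$ of size at most $K$, each with a \emph{core} $Y_t\subseteq F_t$ of size $y$. It also keeps a list of \emph{rejected} sets of size at most $K$. A set is \emph{covered} if it lies in some $F_t$. The \emph{current instance} has the covered sets as its feasible sets. Its valuation is $v(\emptyset)=0$, $v(Z)=\min\{t:Z\subseteq F_t\}$ for nonempty covered $Z$, and $v(Z)=2^m$ for uncovered $Z$. This valuation is monotone. The following invariants are maintained.
\begin{enumerate}
\item[(I1)] $|Y_t\cap F_s|\le2d$ whenever $s<t$.
\item[(I2)] No rejected set is covered.
\item[(I3)] If $Z$ is rejected, $|Q|\le r$, and $|Z\setminus Q|\le d$, then $Q$ is covered.
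\end{enumerate}
To \emph{cover} an uncovered set $Q$ with $|Q|\le r$, choose a set $Y$ of $y$ goods that meets every rejected set in at most $d$ goods and every listed $F_s$ in at most $2d$ goods. Then append $Q\cup Y$ to the list, with core $Y$. We show below that $Y$ exists. The operation clearly preserves (I1) and (I3). It preserves (I2) because (I3) gives $|Z\setminus Q|>d\ge|Z\cap Y|$ for every rejected $Z$.

The adversary begins by covering $\emptyset$. It handles a query of either kind on a set $Z$ as follows.
\begin{itemize}
\item If $|Z|\le r$, it covers $Z$, unless $Z$ is already covered.
\item If $r<|Z|\le K$, it covers, one at a time, each still uncovered $Q$ with $|Q|\le r$ and $|Z\setminus Q|\le d$. If $Z$ is uncovered afterwards, it rejects $Z$.
\item If $|Z|>K$, it does nothing.
\end{itemize}
It then answers according to the current instance. The invariants are preserved. Every answer remains true later: covered sets keep their values, while rejected sets and sets larger than $K$ are never covered.

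\paragraph{Cores exist.}
In the second case above, $|Q\setminus Z|\le r-(|Z|-d)<d$. So one query adds at most $2^K(em/d)^d\le(2^9eC)^d$ sets to the list. Counting the initial set and one more set added at the end, the list never has more than $(2^{13}C)^d$ members. At most $2^d$ sets are rejected.

A uniformly random set $Y$ of $y$ goods meets a fixed set of size at most $K$ in at least $j$ goods with probability at most $\binom yj(K/m)^j\le2^{5d}(9/C)^j$. Hence $Y$ is unsuitable with probability at most
\[
2^{6d}(9/C)^d+(2^{18}C)^d(9/C)^{2d}=(576/C)^d+(81\cdot2^{18}/C)^d<1 .
\]

\paragraph{The output is wrong.}
Let $(A,B)$ be the output. We may assume that it is a maximal allocation of the current instance, as otherwise we are done. By symmetry, let $a=v(A)\ge v(B)=b$. The empty allocation is not maximal, so $a\ge1$. By~\eqref{eq:full}, $F_a\subseteq A\cup B$.

Suppose that $b<a$. Then $B$ is empty or lies in $F_b$, so $|B\cap Y_a|\le2d$ and $|A\cap Y_a|\ge2d+2$. For every $g\in A$, the set $A-g$ contains more than $2d$ goods of $Y_a$. By (I1), $v(A-g)=a>b$, so the output is not EF1.

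Suppose that $b=a$. Then $A\cup B=F_a$, and one of the bundles has at most $K/2=r-1$ goods. Add to it any good outside $F_a$. The resulting set is uncovered, by maximality, and the adversary now covers it. The new instance agrees with all answers, and the output is not maximal in it.
\end{proof}

\section{Three or More Agents}

\begin{theorem}\label{thm:three}
Let $n\ge3$, $k\ge1$, and $\alpha\in(0,1]$. There is an instance with $n$ agents and identical monotone valuations that has no maximal $\alpha$-EF$k$ allocation. Its constraint can be taken to be either
\begin{enumerate}
\item[(a)] a conflict graph on $m=2^{O(n^2k\log(nk))}$ goods, or
\item[(b)] a hereditary constraint on $m=2^{O(n^2)}k$ goods.
\end{enumerate}
\end{theorem}

Every allocation is EF$m$, so for fixed $n$ the linear relation between $k$ and $m$ in (b) is optimal. Both parts follow from one lemma. Throughout this section, let
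\[
t=2nk,\qquad K=n(n-1)t,\qquad r=K/n=(n-1)t,\qquad s=nk-1,\qquad \rho=r+s .
\]

\begin{definition}
A nonempty family $\cF$ of $K$-element sets, called \emph{blocks}, is \emph{rigid} if the following hold.
\begin{enumerate}
\item[(R1)] For every subset $A$ of a block with $|A|\le r$, there are $n$ goods $g\notin A$, no two in a common block, such that each $A+g$ lies in a block.
\item[(R2)] Two distinct blocks share at most $\rho$ goods.
\item[(R3)] The union of three distinct blocks has at least $3K-2\rho$ goods.
\end{enumerate}
\end{definition}

Property (R1) prevents all agents from sharing one block. Properties (R2) and (R3) say that different blocks overlap too little for the agents to even out their bundles.

\begin{lemma}\label{lem:rigid}
Let $\cI$ consist of all subsets of the blocks of a rigid family. There is a monotone valuation $v$ for which no maximal allocation among $n$ agents is $\alpha$-EF$k$.
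\end{lemma}

\begin{proof}
Let $\theta=nt+1$, so that $\theta>\rho$ and $(n-1)\theta>K$. Give the blocks distinct weights $w(F)$ that are powers of $2/\alpha$, and set
\[
v(S)=\max\{w(F):F\in\cF,\ |S\cap F|\ge\theta\},
\]
where the maximum of the empty set is $0$. This valuation is monotone. By (R2), a subset of a block $F$ has value $w(F)$ if it has at least $\theta$ goods, and value $0$ otherwise.

Suppose that $(A_1,\dots,A_n)$ is maximal and $\alpha$-EF$k$. Choose blocks $F_i\supseteq A_i$. By~\eqref{eq:full}, all goods of these blocks are allocated. Each bundle has more than $r$ goods. Indeed, otherwise (R1) gives $n$ goods that extend it, and the other $n-1$ agents hold at most one of these each. As $K=nr$, the blocks $F_i$ are not all equal.

Put $\sigma=\theta+k-1=nt+k$, and call agent $i$ \emph{large} if $|A_i|>\sigma$. At least $2K-\rho$ goods are allocated, by (R2), and
\[
2K-\rho-n\sigma=(n^2-3n+1)t-s-nk\ge t-s-nk=1 .
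\]
So some agent is large.

If $i$ is large, then $A_i$ keeps the value $w(F_i)$ after any $k$ goods are removed. Hence $v(A_j)\ge\alpha\,w(F_i)$ for every $j$. By the choice of weights, $|A_j|\ge\theta$ and $w(F_j)\ge w(F_i)$ for every $j$. In particular, all large agents have the same block, which we call $F$.

Let $J=\{j:F_j\ne F\}$. The agents in $J$ hold all allocated goods outside $F$, and each has at most $\sigma$ goods. There are two cases.
\begin{itemize}
\item All agents in $J$ have the same block. Each holds at least $\theta$ of its $K$ goods, so $|J|\le n-2$. By (R2), they hold at least $K-\rho$ goods in total.
\item At least two blocks occur in $J$. By (R3), the agents in $J$ hold at least $2(K-\rho)$ goods in total. Here $|J|\le n-1\le2(n-2)$.
\end{itemize}
In both cases $K-\rho\le(n-2)\sigma$. But $K-\rho-(n-2)\sigma=t-s-(n-2)k=2k+1$, a contradiction.
\end{proof}

\subsection{Negative Examples on Graphs}

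For part (a), the blocks must be exactly the maximal independent sets of a graph. We use the shares of a symmetric bivariate polynomial, as in key distribution~\cite{Blom84,BDH92}. The fact that pairwise consistent shares come from a single polynomial is familiar from verifiable secret sharing~\cite{BGW88}. Joining inconsistent local views by edges is the idea behind the graphs of Feige et al.~\cite{FGLSS96}.

\begin{proof}[Proof of Theorem~\ref{thm:three}(a)]
Let $q$ be a prime with $K\le q\le2K$, and fix a set $\Omega\subseteq\F_q$ of $K$ \emph{points}. A good is a pair $(a,f)$, where $a\in\Omega$ and $f\in\F_q[y]$ has degree at most $r$. Thus $m=Kq^{r+1}=2^{O(n^2k\log(nk))}$. Distinct goods $(a,f)$ and $(b,g)$ are adjacent if $a=b$ or $f(b)\ne g(a)$. Each symmetric polynomial $P(x,y)$ of degree at most $r$ in each variable defines a block
\[
F_P=\{(a,P(a,\cdot)):a\in\Omega\}.
\]
By Lemma~\ref{lem:rigid}, it suffices to show that the independent sets are the subsets of blocks and that the blocks form a rigid family.

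\paragraph{Independent sets.}
Blocks are independent because $P$ is symmetric. Conversely, an independent set has the form $A=\{(a,f_a):a\in U\}$, with $f_a(b)=f_b(a)$ for all $a,b\in U$. Choose $R\subseteq\Omega$ of size $r+1$ with $R\subseteq U$ or $U\subseteq R$. There is a symmetric $R\times R$ matrix whose row $a$ is $(f_a(b))_{b\in R}$ for every $a\in U\cap R$. Interpolating it gives a symmetric polynomial $P$ of degree at most $r$ in each variable with $P(a,\cdot)=f_a$ for all $a\in U\cap R$. If $c\in U\setminus R$, then $R\subseteq U$, and $f_c(b)=f_b(c)=P(b,c)=P(c,b)$ for all $r+1$ points $b\in R$. So $f_c=P(c,\cdot)$ too, and $A\subseteq F_P$.

\paragraph{Property (R1).}
Let $A\subseteq F_P$ use a set $U$ of at most $r$ points, and let $h(x)=\prod_{a\in U}(x-a)$. For every $\lambda\in\F_q$, the block of $P+\lambda h(x)h(y)$ contains $A$. At any point $c\in\Omega\setminus U$, these blocks contain $q\ge n$ different goods, and no two of these lie in a common block.

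\paragraph{Property (R2).}
Blocks $F_P$ and $F_Q$ share their good at $a$ exactly when $(P-Q)(a,\cdot)$ is the zero polynomial. If $P\ne Q$, this happens for at most $r\le\rho$ points.

\paragraph{Property (R3).}
Let $P_1,P_2,P_3$ be distinct, and put $D_1=P_2-P_3$, $D_2=P_3-P_1$, and $D_3=P_1-P_2$. Let $Z_i$ be the set of $a\in\Omega$ for which $D_i(a,\cdot)$ is the zero polynomial. Then $|Z_i|\le r$. As $D_1+D_2+D_3=0$, a point in two of these sets lies in all three. The size of the union of the three blocks is therefore
\[
3K-|Z_1\cup Z_3|-|Z_2|=3K-|Z_1\cup Z_2|-|Z_3|.
\]
If $|Z_1\cup Z_3|\le r$, this is at least $3K-2r$. Otherwise, take any $a\in Z_2$. For $b\in Z_1$ we have $D_1(a,b)=D_1(b,a)=0$. For $b\in Z_3$ we have $D_1(a,b)=-D_2(a,b)-D_3(b,a)=0$. So $D_1(a,\cdot)$ has more than $r$ roots, and $a\in Z_1$. Hence $Z_2\subseteq Z_1$, and the second expression is at least $3K-2r$.
\end{proof}

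\subsection{A Linear Gap under Hereditary Constraints}

Without the need for a graph, the blocks can be the words of a random linear code over a field whose size does not depend on $k$. Property (R3) is then a form of the generalized Singleton bound for lists of size two, which random linear codes are known to approach~\cite{ST20,AGL24}. We give the short direct argument.

\begin{proof}[Proof of Theorem~\ref{thm:three}(b)]
Let $q=2^{9n^2}$ and $M=[K]\times\F_q$, so $m=2^{O(n^2)}k$. Choose $e_1,\dots,e_K\in\F_q^{r+1}$ independently and uniformly. For $u\in\F_q^{r+1}$, define the block $F_u=\{(a,\langle u,e_a\rangle):a\in[K]\}$. We consider two bad events.

The first is that some $u\ne0$ is orthogonal to more than $\rho$ of the vectors $e_a$. Its probability is at most $q^{r+1}2^Kq^{-(\rho+1)}=2^Kq^{-s}$.

The second is that $|F_0\cup F_u\cup F_{u'}|<3K-2\rho$ for some linearly independent $u,u'$. For such a pair, $(\langle u,e_a\rangle,\langle u',e_a\rangle)$ is uniform in $\F_q^2$, independently for each $a$. The three values $0,\langle u,e_a\rangle,\langle u',e_a\rangle$ follow one of five patterns of equalities. A pattern with $3-j$ distinct values has probability at most $q^{-j}$. So the second event has probability at most $q^{2(r+1)}5^Kq^{-(2\rho+1)}\le5^Kq^{-s}$.

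Since $3n^2s\ge K$, we have $q^s\ge8^K>2^K+5^K$. Fix vectors for which neither event occurs. Then (R2) holds. For (R3), translation lets us assume that the blocks are $F_0,F_u,F_{u'}$. Only the case of dependent $u,u'$ remains. There the three values at $a$ are all different unless $\langle u,e_a\rangle=0$, which happens at most $\rho$ times.

For (R1), let $A\subseteq F_u$ with $|A|\le r$. Some $z\ne0$ is orthogonal to $e_a$ for every coordinate $a$ used by $A$. As $\rho<K$, there is $c$ with $\langle z,e_c\rangle\ne0$. The blocks $F_{u+\lambda z}$, for $\lambda\in\F_q$, all contain $A$, and they contain $q\ge n$ different goods at coordinate $c$. The family is thus rigid, and Lemma~\ref{lem:rigid} applies.
\end{proof}

For $\alpha=1$, only the order of the values matters. We can therefore use the observation of Chambers and Echenique~\cite{CE09} that strictly monotone orders have submodular representations.

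\begin{corollary}
For $\alpha=1$, both parts of Theorem~\ref{thm:three} hold with identical monotone submodular valuations.
\end{corollary}

\begin{proof}
Sort all subsets of $M$ by $v$, breaking ties first by size and then arbitrarily. Let $\pi(S)$ be the position of $S$, starting from $\pi(\emptyset)=0$, and put $u(S)=1-2^{-\pi(S)}$. Every set precedes its proper supersets, so $u$ is monotone. For $S\subsetneq T$ and $g\notin T$,
\[
u(S+g)-u(S)\ge2^{-\pi(S)-1}\ge2^{-\pi(T)}\ge u(T+g)-u(T).
\]
Finally, $v(S)<v(T)$ implies $u(S)<u(T)$. So an allocation that is EF$k$ for $u$ is EF$k$ for $v$.
\end{proof}

\section{Chore Allocation}

For chores, agent $i$ has a monotone cost function $c_i$. An allocation is $\alpha$-EF$k$ if for all $i,j$ there is $D\subseteq A_i$ with $|D|\le k$ and $\alpha\,c_i(A_i\setminus D)\le c_i(A_j)$. When all agents have the same cost function $c$, this is the condition for goods with $v=c$, with the roles of $i$ and $j$ exchanged. This equivalence was noted for EF1 in~\cite{IMY25}. Theorems~\ref{thm:lower} and~\ref{thm:three} use identical valuations, so they hold for chores. Theorems~\ref{thm:exist}, \ref{thm:alg}, and~\ref{thm:exchange} hold as well, since in cut-and-choose agent $2$ can pick the bundle that costs her less.

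\section{Conclusion}

For monotone valuations and a common hereditary constraint, maximality is compatible with EF1 for two agents. For any larger fixed number of agents, it can force envy that persists after removing a constant fraction of all goods. Several questions remain open.
\begin{itemize}
\item Complexity: Is the two-agent problem solvable in polynomial time on every graph? By Theorem~\ref{thm:lower}, a deterministic algorithm would have to use more than heredity. Our lower bound also says nothing about randomized algorithms.
\item Additive valuations: Our counterexamples are not additive. The questions of~\cite{IMY25} on three additive agents and on uniform valuations are not resolved here.
\item The gap on graphs: For three agents, how fast does the least $k$ that guarantees a maximal EF$k$ allocation grow with $m$? Theorem~\ref{thm:three} gives $\Omega(\log m/\log\log m)$ for infinitely many $m$.
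\end{itemize}

\appendix

\section{Two Agents and Special Constraint Classes}\label{app:exchange}

Both classes in Theorem~\ref{thm:exchange} have an exchange property. For graphs, the argument is the one used for independent set reconfiguration by Kami\'nski, Medvedev, and Milani\v{c}~\cite{KMM12}.

\begin{lemma}\label{lem:exchange}
Let $\cI$ be as in Theorem~\ref{thm:exchange}, and let $X,T\in\cI$ be distinct with $|X|\le|T|$. There are $g\in T\setminus X$ and $D\subseteq X\setminus T$ with $|D|\le1$ such that $(X\setminus D)+g\in\cI$.
\end{lemma}

\begin{proof}
In a matroid, take $D=\emptyset$ if $|X|<|T|$, and otherwise let $D$ consist of any one element of $X\setminus T$. Then augment $X\setminus D$ from $T$.

In an even-hole-free graph, the subgraph induced by $(X\setminus T)\cup(T\setminus X)$ is bipartite. A shortest cycle in it would be induced and even, so it is a forest. It thus has fewer than $2|T\setminus X|$ edges, and some $g\in T\setminus X$ has at most one neighbor in $X\setminus T$. Let $D$ be the set of these neighbors. The good $g$ has no neighbor in $X\cap T$.
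\end{proof}

The algorithm extends $\textsc{Chain}(S)$ at both ends so that it runs from an allocation to its mirror image, as is done for interval graphs in~\cite{IMY25}. Whenever this fails, it finds an allocation with more goods.

\begin{proof}[Proof of Theorem~\ref{thm:exchange}]
We keep an allocation $(S,T)$, initially empty, and work in phases. Each phase either increases $|S|+|T|$ or finishes, so there are at most $m+1$ phases.

At the start of a phase, name the bundles so that $v(S)\ge v(T)$. Extend $S$ to an inclusion-maximal feasible set, deleting from $T$ any goods that $S$ takes. This keeps $v(S)\ge v(T)$ and does not decrease $|S|+|T|$. If some good of $M\setminus(S\cup T)$ can now be added to $T$, add it and start a new phase. Otherwise, $T$ is \emph{saturated}, by which we mean that it is an inclusion-maximal feasible subset of $M\setminus S$. For every saturated $X$, both $(S,X)$ and $(X,S)$ are maximal allocations.

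We can try to move a saturated set $X$ to $T$ as follows. While $X\ne T$ and $|X|\le|T|$, apply Lemma~\ref{lem:exchange} and extend $(X\setminus D)+g$ to a saturated set, which becomes the new $X$. Each step removes at most one good from $X$ and increases $|X\cap T|$. Within $m$ steps we reach $X=T$ or $|X|>|T|$. In the latter case, start a new phase with $(S,X)$.

Now compute $\textsc{Chain}(S)$. Since $S$ is inclusion-maximal, $X_0=Y_\ell=\emptyset$. So the chain runs from $(S,Y_0)$ to $(X_\ell,S)$, and both $Y_0$ and $X_\ell$ are saturated. Try to move each of them to $T$. If no new phase starts, we obtain saturated sets $Y_0=W_0,\dots,W_p=T$ and $X_\ell=U_0,\dots,U_{p'}=T$ with $|W_j\setminus W_{j+1}|\le1$ and $|U_j\setminus U_{j+1}|\le1$. Concatenate
\[
(S,W_p),\dots,(S,W_0),\qquad \textsc{Chain}(S),\qquad (U_0,S),\dots,(U_{p'},S).
\]
This is a chain of $O(m)$ maximal allocations from $(S,T)$ to $(T,S)$. It is gapless because $v(S)\ge v(T)$. By Lemma~\ref{lem:cross} it contains an EF1 allocation, which we find with $O(m^2)$ value queries.

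An exchange can be found by trying all $O(m^2)$ choices of $g$ and $D$, so a phase uses $O(m^3)$ feasibility queries. Apart from the final search, it uses two value queries. The stated bounds follow.
\end{proof}

\end{document}
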